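\documentclass[11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amsfonts,amsthm,amssymb}
\usepackage[colorlinks=true,linkcolor=red,citecolor=blue]{hyperref}

\DeclareMathOperator*{\E}{\mathbb{E}}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\rank}{rank}
\DeclareMathOperator{\poly}{poly}
\DeclareMathOperator{\polylog}{polylog}
\DeclareMathOperator{\diag}{diag}
\DeclareMathOperator{\sym}{sym}
\newcommand{\R}{\mathbb{R}}
\newcommand{\norm}[1]{\|#1\|}
\newcommand{\opt}{\mathrm{opt}}
\newcommand{\tO}{\tilde O}
\newcommand{\cN}{\mathcal N}
\newcommand{\cA}{\mathcal A}
\newcommand{\cH}{\mathcal H}
\newcommand{\Ph}{P_{\mathrm{hi}}}
\newcommand{\Pm}{P_{\mathrm{mid}}}
\newcommand{\Pl}{P_{\mathrm{lo}}}
\newcommand{\step}[1]{\medskip\noindent\textbf{#1}}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{claim}[theorem]{Claim}

\title{Low-Rank Approximation of Positive Semidefinite\\ Matrices in Nearly Optimal Time}
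\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We compute a relative-error rank-$k$ approximation to any $n\times n$ positive semidefinite (PSD) matrix $A$ in $\tO(nk/\epsilon+k^\omega/\epsilon^2)$ time, where $\omega$ is the exponent of matrix multiplication. The output is a set $C$ of $\tO(k/\epsilon)$ columns of $A$ and a matrix $U$ with $k$ columns, such that $B=CUU^TC^T$ satisfies $\norm{A-B}_F^2\le(1+\epsilon)\norm{A-A_k}_F^2$. The best previous runtime was $\tO(n(k/\epsilon)^{\omega-1})$, and every algorithm must read $\Omega(nk/\epsilon)$ entries. Our runtime is therefore optimal up to logarithmic factors whenever $n\ge k^{\omega-1}/\epsilon$, whatever the value of $\omega$. For $k\le n^c$, with $c>0$ an absolute constant, we remove the additive term and obtain $\tO(nk/\epsilon)$ time for every $\epsilon\ge k/n$. For constant $\epsilon$, lowering the additive term $k^\omega$ would give a faster solver for dense linear systems.
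\end{abstract}

\section{Introduction}

Low-rank approximation replaces a large matrix by one that is cheap to store and to apply. In the relative-error version we are given $A\in\R^{n\times n}$, a rank $k$ and an accuracy $\epsilon\in(0,1)$. We must find $B$ of rank at most $k$ with
\begin{equation}\label{eq:goal}
\norm{A-B}_F^2\le(1+\epsilon)\norm{A-A_k}_F^2,
\end{equation}
where $A_k$ is the truncated singular value decomposition (SVD) of $A$. Frieze, Kannan and Vempala \cite{FKV04} used sampling to obtain additive error. Sarl\'os \cite{Sar06} achieved \eqref{eq:goal} with random projections, and Clarkson and Woodruff \cite{CW13} reduced the leading cost to the number of nonzero entries of $A$. For general matrices this cost is necessary, since any unread entry might be huge.

\subsection{Low-Rank Approximation of PSD Matrices}

Musco and Woodruff \cite{MW17} discovered that PSD inputs admit sublinear time algorithms. Up to terms of lower order in $n$, their algorithm reads $\tO(nk/\epsilon^{2.5})$ entries and takes $\tO(nk^{\omega-1}/\epsilon^{2(\omega-1)})$ time. They also proved that $\Omega(nk/\epsilon)$ entries must be read when $k/\epsilon=o(n)$. Bakshi, Chepurko and Woodruff \cite{BCW20} matched this query bound up to logarithmic factors, with runtime $\tO(n(k/\epsilon)^{\omega-1})$. To our knowledge this is the best runtime known. More recently, Bhattacharjee, Epperly, Musco and Tian \cite{BEMT26} gave a much simpler algorithm with additive error.

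A factor $(k/\epsilon)^{\omega-2}$ thus separates the time needed to read the entries from the time needed to process them. Both \cite{MW17} and \cite{BCW20} point out the gap between their runtime and the lower bound, and the runtime of \cite{BCW20} closes it only if $\omega=2$.

\subsection{Our Results}

We show that the leading term of the runtime need not exceed the number of entries read.

\begin{theorem}[Nearly Optimal Time Low-Rank Approximation]\label{thm:main}
There is an algorithm that, given any PSD $A\in\R^{n\times n}$, $1\le k\le n$ and $\epsilon\in(0,1)$, reads $\tO(nk/\epsilon)$ entries of $A$ and runs in
\[
\tO\left(\frac{nk}{\epsilon}+\frac{k^\omega}{\epsilon^2}\right)
\]
time. It returns a matrix $C$ consisting of $\tO(k/\epsilon)$ columns of $A$ and a matrix $U$ with $k$ columns. With probability at least $9/10$, $B=CUU^TC^T$ satisfies \eqref{eq:goal}.
\end{theorem}

Here $\tO$ hides powers of $\log(n/\epsilon)$ only. There is no dependence on a condition number, on coherence or on eigenvalue gaps. As in earlier work, we count operations on real numbers and charge $\tO(Nd^{\omega-1})$ for the SVD of an $N\times d$ matrix with $N\ge d$. The leading term needs no fast matrix multiplication, since the theorem also holds with $\omega=3$.

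The output is a PSD matrix of rank at most $k$ in CUR form, and it can be applied to a vector in $\tO(nk/\epsilon)$ time. The algorithms of \cite{MW17,BCW20} return explicit $n\times k$ factors. If we multiply out $CU$ as well, our total time for $n\ge k/\epsilon$ is $\tO(nk^{\omega-1}/\epsilon)$, which still improves \cite{BCW20} by a factor $\epsilon^{-(\omega-2)}$.

The additive term matters only when $n<k^{\omega-1}/\epsilon$. For ranks up to a fixed power of $n$ we can remove it altogether.

\begin{theorem}[The Whole Range of Accuracies]\label{thm:range}
There is an absolute constant $c>0$ such that for all $k\le n^c$ and all $\epsilon\ge k/n$, the guarantee of Theorem~\ref{thm:main} can be achieved in $\tO(nk/\epsilon)$ time.
\end{theorem}

At $\epsilon=k/n$ the lower bound already forces us to read essentially the whole matrix. So for these ranks the time complexity is $\tilde\Theta(nk/\epsilon)$ throughout the sublinear regime.

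\begin{table}[h]
\centering
\begin{tabular}{|c|c|c|c|}
\hline
\textbf{Source}&\textbf{Entries read}&\textbf{Runtime}&\textbf{Output}\\ \hline
\cite{MW17}&$nk/\epsilon^{2.5}$&$nk^{\omega-1}/\epsilon^{2(\omega-1)}+nk/\epsilon^{2.5}$&$n\times k$ factors\\ \hline
\cite{BCW20}&$nk/\epsilon$&$n(k/\epsilon)^{\omega-1}$&$n\times k$ factors\\ \hline
Lower bound \cite{MW17}&$nk/\epsilon$&$nk/\epsilon$&any\\ \hline
\multicolumn{4}{|c|}{\textbf{Our Results}}\\ \hline
Theorem \ref{thm:main}&$nk/\epsilon$&$nk/\epsilon+k^\omega/\epsilon^2$&CUR\\ \hline
Theorem \ref{thm:main}, multiplied out&$nk/\epsilon$&$nk^{\omega-1}/\epsilon$&$n\times k$ factors\\ \hline
Theorem \ref{thm:range} ($k\le n^c$)&$nk/\epsilon$&$nk/\epsilon$&CUR\\ \hline
\end{tabular}
\caption{Bounds for \eqref{eq:goal} on PSD inputs with $n\ge k/\epsilon$. Logarithmic factors are omitted, as are the terms of \cite{MW17} of lower order in $n$.}
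\end{table}

\subsection{Algorithm Overview}

Write $r=k/\epsilon$. We can afford to read $\tO(r)$ columns of $A$ and to multiply them by a few vectors. We cannot afford to orthogonalize them, to multiply them by $k$ vectors, or even to invert an $r\times r$ matrix.

\step{Sampling columns.} Following \cite{MW17}, we start from the ridge leverage scores of $A^{1/2}$ and obtain a constant-factor approximation. We then sample $\tO(r)$ columns $C$ by the ridge leverage scores of $A$ itself. The idea comes from \cite{BEMT26}: propose random entries and accept a column according to the size of the proposed entry. We apply it to an indefinite residual whose single entries are expensive to evaluate, so our proposals come in correlated blocks.

\step{Compressing.} Scale $A$ so that its $(k+1)$st eigenvalue is about $1$, and let $m\approx k+\norm{A-A_k}_F^2$. Only $O(m)$ eigenvalues compete for a place among the top $k$, and they must be resolved to accuracy $\gamma=m/r$. We give a formula for a matrix $H$ of dimension $\tO(m)$ whose top eigenvectors solve the problem, even after $H$ is perturbed by $\gamma$. The formula is a low-degree polynomial in the ridge projector of $C$, so it is insensitive to very large eigenvalues and needs no gap.

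\step{Estimating.} A single sketch that gives $H$ to accuracy $\gamma$ is too large. We instead evaluate the formula on $\tO(\gamma^{-2})$ independent sketches of dimension $\tO(m)$ and average. Their total size is $\tO(m^2/\gamma^2)=\tO(r^2)$. Each evaluation is biased, and we remove the bias by extrapolating in the sketch size. This is the jackknife method of bias reduction; see \cite{JH17,Kol22}.

\step{Solving.} Averaging fewer sketches gives coarser and cheaper versions of $H$. We use each to precondition the next finer one, in the spirit of the multilevel solvers of \cite{DMY24,DS25}. The top eigenvectors of $H$ then cost only $\tO(1)$ products of the finest version with $k$ vectors, which is $\tO(r^2k^{\omega-2})=\tO(k^\omega/\epsilon^2)$.

\subsection{Open Questions}

The natural remaining target is $\tO(nk/\epsilon+k^\omega)$ time for all parameters. We reach it when $n\ge k^{\omega-1}/\epsilon$, when $k\le n^c$ and $\epsilon\ge k/n$, and when $1/\epsilon$ is polylogarithmic. We neither prove nor refute it in the other cases. We also do not know whether explicit $n\times k$ factors can be produced in $\tO(nk)+\poly(k)$ time for constant $\epsilon$. We have not tried to optimize the logarithmic factors.

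\subsection{Paper Outline}

\noindent\textbf{Section \ref{sec:tools}: Sampling Tools.} We fix notation and state four subroutines.

\noindent\textbf{Section \ref{sec:columns}: Column Sampling.} We sample by the ridge leverage scores of $A$.

\noindent\textbf{Section \ref{sec:compress}: Compression.} We define $H$ and show that its top eigenvectors suffice.

\noindent\textbf{Section \ref{sec:solve}: Solving the Compressed Problem.} We estimate $H$ and find these eigenvectors.

\noindent\textbf{Section \ref{sec:full}: Full Algorithm.} We prove Theorem~\ref{thm:main}.

\noindent\textbf{Section \ref{sec:additive}: The Additive Term.} We prove Theorem~\ref{thm:range} and give the reduction from linear systems.

\section{Sampling Tools}\label{sec:tools}

Let $\lambda_1\ge\lambda_2\ge\cdots$ be the eigenvalues of $A$, and set
\[
\opt=\norm{A-A_k}_F^2,\qquad \bar\lambda=\tr(A-A_k)/k,\qquad r=k/\epsilon.
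\]
By Cauchy--Schwarz, $k\bar\lambda\le\sqrt{n\cdot\opt}$. Padding $A$ with zeros, we assume that $n\ge r$ and that $n$ is large. Our time budget is then $\tO(nr+r^2k^{\omega-2})$.

We write $\norm{M}$ for the spectral norm, $M_{i*}$ for row $i$, $M^+$ for the pseudoinverse, and $\sym(M)=(M+M^T)/2$. The parts of $A$ with eigenvalues below $\mu$ and at least $\mu$ are $A_{<\mu}$ and $A_{\ge\mu}$. The notation $a\lesssim b$ means $a=\tO(b)$. For PSD matrices, $X\asymp Y$ means that each is $\preceq$ a constant times the other.

``With high probability'' (w.h.p.) means with probability $1-n^{-a}$, and ``negligible'' means at most $n^{-a}$, for a constant $a$ as large as we like. At the price of more logarithmic factors, the failure probabilities in (F1)--(F3) below can be made $\exp(-\polylog n)$. A constant number of steps use Markov's or Chebyshev's inequality. We choose constants so that together they fail with probability at most $1/100$, and we condition on the success of earlier steps.

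The \emph{ridge projector} of $M$ is $\Psi_\mu(M)=MM^T(MM^T+\mu^2I)^{-1}$. Its diagonal entries are the \emph{ridge leverage scores}, and
\begin{equation}\label{eq:var}
\Psi_\mu(M)_{ii}=\min_w\ \norm{e_i-w}^2+\norm{M^Tw}^2/\mu^2,\quad\text{attained at }w=(I-\Psi_\mu(M))e_i.
\end{equation}
A \emph{sample} of size $s$ from a distribution $p$ is a matrix $S$ with $s$ independent columns, each equal to $e_i/\sqrt{sp_i}$ with probability $p_i$. We call any matrix $S$ an \emph{$\eta$-sketch for $M$} if $\norm{M^T(SS^T-I)M}\le\eta$. It is then also an $\eta$-sketch for every $M'$ with $M'M'^T\preceq MM^T$. We use the following standard facts, each of which holds w.h.p.

\begin{itemize}
\item[(F1)] \emph{Concentration} \cite{Tro15}. Let $X_j$ be independent matrices with $\norm{X_j}\le b$. Then $\norm{\sum(X_j-\E X_j)}\lesssim\sqrt v+b$, where $v=\max\{\norm{\sum\E X_jX_j^T},\norm{\sum\E X_j^TX_j}\}$ (Bernstein). If the $X_j$ are PSD, then $\norm{\sum X_j}\le2\norm{\sum\E X_j}+\tO(b)$ (Chernoff). If $\norm{X_j}\le b$ holds only w.h.p.\ but $\norm{X_j}\le n^{O(1)}$ always, we truncate, which changes the means negligibly.
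\item[(F2)] \emph{Sampling.} Let $\norm M\le1$ and $\norm{M_{i*}}^2\le dp_i$. By (F1), a sample $S$ from $p$ of size $\tO(d/\eta^2)$ is an $\eta$-sketch for $M$, and $\norm{S^TM}_F^2=O(\norm M_F^2+1)$.
\item[(F3)] \emph{Hadamard sketches} \cite{AC09}. Random signs followed by a Hadamard transform make all $N$ squared row norms of a fixed $M$ at most $\tO(\norm M_F^2/N)$. Following this by a uniform sample gives an \emph{SRHT} $T$. It has $\E TT^T=I$ and $\norm{T^TM}_F\lesssim\norm M_F$, and it applies to a vector in nearly linear time. With $\tO(d/\eta^2)$ columns it is an $\eta$-sketch for $M$ if $\norm M\le1$ and $\norm M_F^2\le d$.
\item[(F4)] \emph{Row norms and bases} \cite{DMMW12}. Multiplying by $O(\log n)$ Gaussian vectors estimates all row norms of a matrix within a constant factor. Let $Y=CU$, with $C\in\R^{n\times d}$, $d\ge k$, and $U$ having $\tO(k)$ columns. An SRHT and an SVD give, in $\tO(nd+dk^{\omega-1})$ time, a matrix $W$ such that $X=YW$ is a basis for the span of $Y$ with singular values in $[1/2,2]$. The squared row norms of $X$ estimate the leverage scores of $Y$.
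\item[(F5)] \emph{Block power method} \cite{MM15}. With $\tO(1)$ products of $M$ and $M^T$ with $k$ vectors, and as many orthogonalizations, we find $Z$ with $k$ orthonormal columns and $\norm{M(I-ZZ^T)}\le1.1\,\sigma_{k+1}(M)$. We can also estimate this norm within a factor $1\pm0.1$.
\end{itemize}

The next four lemmas are proved in Appendix~\ref{app}. The first is a faster implementation of the recursive sampling algorithm of \cite{MM17}. The second and third follow the approach of \cite{CW17,MW17,BCW20}, with all tall products left implicit.

\begin{lemma}[Scores of the Square Root]\label{lem:root}
In $\tO(nk+k^\omega)$ time, reading $\tO(nk)$ entries, we can compute $\hat\lambda=\Theta(\bar\lambda)$ and a sample $S_*$ of size $\tO(k)$ with $A^{1/2}S_*S_*^TA^{1/2}+\hat\lambda I\asymp A+\bar\lambda I$. If $\bar\lambda>0$, we also obtain a distribution $p^0$ with $p^0_i\ge1/(2n)$ and
\begin{equation}\label{eq:root}
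\big(A(A+\mu I)^{-1}\big)_{ii}\lesssim k(1+\bar\lambda/\mu)\,p_i^0\qquad\text{for all }i\text{ and all }\mu>0.
\end{equation}
\end{lemma}

If $\hat\lambda=0$, then $A$ has rank at most $k$ and equals $AS_*(S_*^TAS_*)^+S_*^TA$, so we are done. From now on $\opt>0$.

\begin{lemma}[Fitting a Subspace]\label{lem:fit}
Let $Y=CU$, where $C$ has $\tO(r)$ columns and $U$ has $\tO(k)$ columns, and let $P$ project onto the span of $Y$. In $\tO(nr+r^2k^{\omega-2})$ time, reading $\tO(r^2)$ further entries, we can compute a square $W$ such that $M=YW$ satisfies $\norm{A-MM^T}_F^2\le(1+\epsilon)\norm{A-PAP}_F^2$.
\end{lemma}

\begin{lemma}[Constant-Factor Approximation]\label{lem:crude}
In $\tO(nk+k^\omega)$ time, reading $\tO(nk)$ entries, we can find $\tO(k)$ columns $C_0$ of $A$ and a symmetric $W_0$ of rank at most $k$ with $\norm{A-C_0W_0C_0^T}_F^2=O(\opt)$.
\end{lemma}

\begin{lemma}[Ridge Solves]\label{lem:ridge}
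Let $M\in\R^{N\times N'}$ have $\sigma_{k+1}(M)=O(1)$, and let $J=(M^TM+I)^{-1}$. For any $\delta=\exp(-\polylog n)$ there is a symmetric $\tilde J=J+J\mathcal EJ$ with $\norm{\mathcal E}\le\delta$ and the following cost. Setting it up, or applying it to $k$ vectors, takes $\tO(1)$ products of $M$ and $M^T$ with $k$ vectors and $\tO((N+N')k^{\omega-1})$ further time.
\end{lemma}

\section{Column Sampling}\label{sec:columns}

We cannot compute the ridge leverage scores of $A$, because the few large entries of a column may never be seen. We can nevertheless sample according to them.

\begin{lemma}[Column Sampler]\label{lem:sampler}
After $\tO(nk+k^\omega)$ preprocessing time we know a number $\rho$ with $k\rho^2=\Theta(\opt)$, and we can do the following in $\tO(nr)$ time. Given $v\ge0$ with $\sum_iv_i\lesssim k$, we draw a matrix $S$ with $\tO(r)$ columns, each a multiple of some $e_i$, such that $\E SS^T\preceq2I$. For any fixed $1\le\beta\le1/\epsilon$ and $M$ with
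\[
\norm M\le1,\qquad\norm{M_{i*}}^2\le\beta\big(v_i+\Psi_\rho(A)_{ii}\big)\quad\text{for all }i,
\]
w.h.p.\ $S$ is a $\sqrt{\beta\epsilon}/10$-sketch for $M$.
\end{lemma}

\begin{proof}
Let $R=A-C_0W_0C_0^T$ be the residual of Lemma~\ref{lem:crude}, so that $\nu=\norm R_F^2=\Theta(\opt)$. We first prove the lemma with $\norm{R_{i*}}^2/\rho^2$ in place of $\Psi_\rho(A)_{ii}$.

\step{Entry bounds.} Consider
\[
R^0=A-AS_*(S_*^TAS_*+\hat\lambda I)^{-1}S_*^TA=\hat\lambda A^{1/2}(A^{1/2}S_*S_*^TA^{1/2}+\hat\lambda I)^{-1}A^{1/2}.
\]
We have $0\preceq R^0\preceq O(\bar\lambda)A(A+\bar\lambda I)^{-1}$. By \eqref{eq:root},
\[
(R^0_{ij})^2\le R^0_{ii}R^0_{jj}\lesssim k^2\bar\lambda^2p^0_ip^0_j,\qquad\norm{R^0_{i*}}^2\le\norm{R^0}R^0_{ii}\lesssim k\bar\lambda^2p_i^0.
\]
The difference $F=R-R^0$ is known in the form $C_1W_1C_1^T$, where $C_1=[C_0,AS_*]$. If $P_1$ projects onto the span of $C_1$, then $|F_{ij}|\le\norm{P_1e_i}\norm{F_{j*}}$. We estimate $\norm{P_1e_i}^2$ and $\norm{F_{i*}}^2$ by (F4), normalize each list, and average the two with $p^0$ to get a distribution $\pi$. Then for a known $\kappa=\tO(k)$ and a known $\Lambda^2=\Theta(\bar\lambda^2+\norm F_F^2/k)\lesssim n\cdot\opt/k^2$,
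\begin{equation}\label{eq:b}
b_{ij}:=\frac{R_{ij}^2}{\kappa^2\Lambda^2\pi_i\pi_j}\le1,\qquad\kappa\sum_j\pi_jb_{ij}=\frac{\norm{R_{i*}}^2}{\kappa\Lambda^2\pi_i}\le1.
\end{equation}

\step{Trials.} A \emph{trial} draws $i_1,\dots,i_\kappa$ and $j_1,\dots,j_\kappa$ independently from $\pi$, draws signs $\chi_1,\dots,\chi_\kappa$, and computes
\[
z_a=\Big(\sum_{l}\frac{\chi_lR_{i_aj_l}}{\kappa\Lambda\sqrt{\pi_{i_a}\pi_{j_l}}}\Big)^2,\qquad a=1,\dots,\kappa.
\]
This is one product of a $\kappa\times\kappa$ block of $R$ with a vector, so it takes $\tO(k^2)$ time. The expected sum of the $z_a$ with $i_a=i$ is $\norm{R_{i*}}^2/\Lambda^2$.

In particular $\sum_az_a$ has mean $x=\nu/\Lambda^2$. Its second moment is at most $3\E(\sum_{a,l}b_{i_aj_l})^2\le3(x^2+3x)$, where we applied \eqref{eq:b} to the pairs of terms that share an index. Since $1/x\lesssim n/k^2$, Chebyshev's inequality shows that $\tO(n/k)$ trials estimate $\nu$ within a constant factor. This gives $\rho$.

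\step{Batches.} Assume $v_i\ge1/n$. A \emph{batch} runs $N=\lceil\Lambda^2/\rho^2\rceil\lesssim n/k$ trials. It takes $z_a$ copies of each $i_a$ and $v_i$ copies of each $i$, rounding these numbers independently and without bias to adjacent integers. The total count $c_i$ of index $i$ has mean
\[
\mu_i=v_i+N\norm{R_{i*}}^2/\Lambda^2\ge v_i+\norm{R_{i*}}^2/\rho^2.
\]
Also $\sum\mu_i\lesssim k$, since $\nu\le\kappa\Lambda^2$. We claim that for fixed PSD matrices $Y_i$ of norm at most $1$, w.h.p.
\begin{equation}\label{eq:batch}
\Big\|\sum_ic_iY_i\Big\|\lesssim1+\Big\|\sum_i\mu_iY_i\Big\|.
\end{equation}
Let $q_a=\sum_lb_{i_aj_l}$, and expose the randomness in four stages, with sums running over all trials.
\begin{enumerate}
\item Given the indices $j_l$, the mean of $\sum_aq_aY_{i_a}$ is $\sum_l\kappa\sum_i\pi_ib_{ij_l}Y_i$. The terms indexed by $l$ are independent and have norm at most $1$ by \eqref{eq:b}. By Chernoff, this conditional mean obeys the bound in \eqref{eq:batch}. Likewise $\sum_lb_{ij_l}\lesssim1$ for every $i$ within every trial.
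\item The terms $q_aY_{i_a}$ are now independent and have norm $\tO(1)$, so their sum obeys the same bound.
\item Hoeffding's inequality over the signs gives $z_a\lesssim q_a$ for all $a$.
\item A last Chernoff bound handles the rounding and proves \eqref{eq:batch}.
\end{enumerate}

With $Y_i=1$, \eqref{eq:batch} shows that a batch selects $\tO(k)$ indices. The matrix $\Pi=\diag(c_i/\mu_i)$ has mean $I$. With $Y_i=M_{i*}^TM_{i*}/(\beta\mu_i)$, we get $\norm{M^T\Pi M}\lesssim\beta$. By Bernstein, the average $\bar\Pi$ of $\tO(1/\epsilon)$ batches satisfies $\norm{M^T(\bar\Pi-I)M}\le\sqrt{\beta\epsilon}/20$.

We do not know $\mu_i$ exactly. However, an SRHT with $\tO(1/\epsilon)$ columns preserves all $\norm{R_{i*}}^2$ within a factor $1\pm\sqrt\epsilon/50$. Reading the selected columns and sketching them costs $\tO(nr+r^2)$ time. We let $SS^T$ be $\bar\Pi$ with these estimates in the weights.

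\step{Ridge leverage scores.} Since $A(I-P_1)=R(I-P_1)$, taking $w=(I-P_1)e_i$ in \eqref{eq:var} gives
\[
\Psi_\rho(A)_{ii}\le2\norm{R_{i*}}^2/\rho^2+2u_i,\qquad u_i=\norm{P_1e_i}^2+\norm{RP_1e_i}^2/\rho^2,\qquad\sum_iu_i\lesssim k.
\]
So it suffices to add estimates of the $u_i$ to $v$ and adjust constants. Run the sampler above with $\epsilon=1$ and $M=R(R^2+\rho^2I)^{-1/2}$. It gives $S$ with $\tO(k)$ columns and $RSS^TR+\rho^2I\asymp R^2+\rho^2I$. Hence $u_i=\Theta(\norm{P_1e_i}^2+\norm{(P_1RS)_{i*}}^2/\rho^2)$, which (F4) estimates. Here $P_1=X(X^TX)^{-1}X^T$ for the well-conditioned basis $X$ of (F4), and $O(\log n)$ Richardson steps apply $(X^TX)^{-1}$ with negligible error.
\end{proof}

\subsection{Fixing the Scale}

Let $\gamma_0=\log^{-c_0}n$ for a large constant $c_0$, and assume $\epsilon\le\gamma_0/2$. Apart from the first case of the next lemma, no hidden logarithmic factor depends on $c_0$. Set $\tau^2=\epsilon\rho^2$.

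\begin{lemma}[Scale]\label{lem:scale}
In $\tO(nr+r^2k^{\omega-2})$ time we can find one of the following.
\begin{enumerate}
\item A set $C$ of $\tO(r)$ columns of $A$ and $U$ with $k$ columns, such that the projector $P$ onto the span of $CU$ has $\norm{(I-P)A}_F^2-\opt\lesssim\epsilon\cdot\opt$.
\item A number $\theta$ with $\lambda_{k+1}\in[\theta/2,2\theta]$ and $\epsilon(1+\rho^2/\theta^2)\le\gamma_0$.
\end{enumerate}
\end{lemma}

\begin{proof}
We have $\Psi_\tau(A)\preceq\Psi_\rho(A)/\epsilon$. So Lemma~\ref{lem:sampler} with $M=\Psi_\tau(A)^{1/2}$ gives $C=AS$ such that $CC^T+\tau^2I$ is within a factor $1\pm0.1$ of $A^2+\tau^2I$. Let $T$ be an SRHT with $\tO(r)$ columns that preserves squared norms in the span of $C$ within $1\pm0.1$. Apply (F5) to $T^TC$ to get $Z$ and an estimate $\theta$ of $\norm{T^TC(I-ZZ^T)}$.

If $\theta^2\ge2\tau^2/\gamma_0$, the second case holds. Otherwise let $P$ project onto the span of $CZ$. Then $\norm{(I-P)C}=O(\theta)$, so $\norm{(I-P)A}\lesssim\tau$. The first case follows from $\norm{(I-P)A}_F^2\le\opt+k\norm{(I-P)A}^2$.
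\end{proof}

Until Section~\ref{sec:full} we assume the second case and divide $A$, $\rho$ and $\tau$ by $\theta$. Thus $\lambda_{k+1}\in[1/2,2]$. Define
\[
m=k(1+\rho^2)=\Theta(k+\opt),\qquad\gamma=m/r\le\gamma_0,\qquad D=\gamma\sqrt{nr}\ge m,
\]
and let $\cN=(A^2+I)^{1/2}$ and $\Psi_A=\Psi_1(A)$. Note that $\tau^2\le\gamma$ and
\begin{equation}\label{eq:gamma}
\gamma\cdot\min\{k,\opt\}=O(\epsilon\cdot\opt).
\end{equation}

\subsection{Column and Row Sketches}

\begin{lemma}[The Matrix $C$]\label{lem:C}
In $\tO(nr+r^2k^{\omega-2})$ time we can compute $C\in\R^{n\times d}$ with $d=\tO(r)$, and a distribution $p\ge p^0/2$, with the following properties. Write $\Psi=\Psi_1(C)$, $w_i=(I-\Psi)e_i$ and $B^\sharp=C^T(CC^T+I)^{-1/2}$.
\begin{enumerate}
\item[(a)] $CC^T+I\asymp\cN^2$, $\norm{\cN(\Psi-\Psi_A)\cN}\le\sqrt\gamma$, and $\tr\Psi+\tr\Psi_A=O(m)$.
\item[(b)] $\Psi_{ii}+\norm{Aw_i}^2\lesssim Dp_i$ for all $i$.
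\item[(c)] The squared row norms of $B^\sharp$ are $\tO(m/d)$, and the squared entries of $C^Tw_i$ are $\tO(\Psi_{ii}/d)$.
\end{enumerate}
\end{lemma}

\begin{proof}
Draw $S_1,\dots,S_a$ independently by Lemma~\ref{lem:sampler}, with $a=O(\log n)$. Let $S=a^{-1/2}[S_1,\dots,S_a]$ and $C=AS$.

(a) Taking $M=A\cN^{-1}$ and $\beta=1+\rho^2$ gives $\norm{\cN^{-1}(CC^T+I)\cN^{-1}-I}\le\sqrt\gamma/10$. Now invert, using $I-\Psi=(CC^T+I)^{-1}$ and $I-\Psi_A=\cN^{-2}$. Further, $\tr\Psi_A\le k+\opt$, and $\tr\Psi\le k+\norm{(A-A_k)S}_F^2=O(m)$ by Markov's inequality.

(b) Each $S_j$ is a $0.1$-sketch for $\Psi_\tau(A)^{1/2}$. Hence $\norm{S_j^TA_{<\tau}}\le2\tau$, and $\norm x\le2\norm{S_j^Tx}$ on the range of $A_{\ge\tau}$. Since $\E S_jS_j^T\preceq2I$, w.h.p.\ every $i$ has some $j$ with $\norm{S_j^TA_{<\tau}e_i}\le2\norm{A_{<\tau}e_i}$. For that $j$,
\[
\norm{Aw_i}\le2\norm{S_j^TAw_i}+2\norm{S_j^TA_{<\tau}w_i}+\norm{A_{<\tau}w_i}\le2\sqrt a\,\norm{C^Tw_i}+5\norm{A_{<\tau}e_i}+5\tau\norm{\Psi e_i}.
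\]
By \eqref{eq:var}, $\norm{C^Tw_i}^2+\norm{\Psi e_i}^2=\Psi_{ii}$. By \eqref{eq:root},
\[
\norm{A_{<\tau}e_i}^2\le2\tau^2\big(A(A+\tau I)^{-1}\big)_{ii}\lesssim(k\tau^2+\tau k\bar\lambda)p_i^0\lesssim(k+\sqrt{\gamma nm})\,p_i^0\le2Dp_i^0.
\]
So we let $p$ be the average of $p^0$ and a distribution proportional to estimates of $\Psi_{ii}$. To obtain these, take an SRHT $T$ with $\tO(m)$ columns, so that $J=(C^TTT^TC+I)^{-1}\asymp(C^TC+I)^{-1}$. Then estimate the row norms of $C\tilde J[C^TT,I]$ by Lemma~\ref{lem:ridge} and (F4).

(c) Multiply $C$ on the right by random signs and a Hadamard matrix, and use (F3). This leaves $CC^T$ unchanged.
\end{proof}

Fix $q=\Theta(\log n)$ with a large constant, and let $\eta=1/(512q^4)$. A \emph{column sketch} is a uniform sample of $\tO(m)$ of the $d$ column indices of $C$. By (c) and (F2), it is a $1/4$-sketch for $B^\sharp$.

For $\gamma\le y\le1$, a \emph{row sketch at level $y$} is a sample from $p$ of size $\tO(y\sqrt{nr})$, multiplied by an SRHT with $\tilde m=\tO(m)$ columns. It is an $n\times\tilde m$ matrix $T$ with $\E TT^T=I$. By (F2) and (F3), for a fixed $M$,
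\begin{equation}\label{eq:row}
\norm M\le1,\ \ \norm M_F^2\lesssim m,\ \ \norm{M_{i*}}^2\lesssim y\sqrt{nr}\,p_i\quad\Longrightarrow\quad\norm{T^TM}\lesssim1,\ \ \norm{T^TM}_F^2\lesssim m.
\end{equation}
Moreover $T$ is an $\eta$-sketch for $M$, provided its logarithmic factors are chosen large enough compared with those on the left.

\section{Compression}\label{sec:compress}

We want a contraction $Q$ with $\tilde m$ columns such that $QQ^T$ acts as the identity on the large eigenvectors of $\Psi$. A basis of eigenvectors would do, but it would not depend smoothly on $\Psi$. We use a formula instead. Let
\[
g(x)=\big(1-(1-x)^{2q}\big)/x,\qquad h(x)=1-x^{2q}.
\]
Call a pair $(\Sigma,X)$ \emph{admissible} if $0\preceq\Sigma\preceq I$ and $\norm{XX^T-\Sigma}\le4\eta$. For such a pair define
\begin{equation}\label{eq:V}
\begin{gathered}
E=g(\Sigma)(XX^T-\Sigma)g(\Sigma),\qquad W=(I+E\Sigma)^{-1}g(\Sigma)X,\\
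V(\Sigma,X)=W(I-W^T\Sigma E\Sigma W)^{-1/2}.
\end{gathered}
\end{equation}
Since $\norm{g(\Sigma)}\le2q$, we have $\norm E\le1/(32q^2)$, $\norm W\le4q$, $\norm{W^T\Sigma E\Sigma W}\le1/2$ and $\norm V\le6q$. Truncating the two power series in \eqref{eq:V} after $O(\log n)$ terms changes $V$ negligibly.

Fix a row sketch $T_0$ at level $\gamma$. Let $B=C(C^TC+I)^{-1/2}$, so that $BB^T=\Psi$. By Lemma~\ref{lem:C} and \eqref{eq:row}, the pair $(B^TB,B^TT_0)$ is admissible. Define
\[
Q=B\,V(B^TB,B^TT_0),\qquad L=h(\Psi)Q,\qquad G=Q^T\Psi^{2q}Q,\qquad H=L^TAL+6G.
\]
Thus $H=Q^T\cH Q$, where $\cH=h(\Psi)Ah(\Psi)+6\Psi^{2q}$. The matrix $\cH$ is a version of $A$ in which the large eigenvalues have been clipped.

\begin{lemma}[Smooth Basis]\label{lem:Q}
$0\preceq I-QQ^T\preceq4(I-\Psi)^{2q}$. Moreover $\norm{\cN L}\lesssim1$ and $\norm H\le\norm\cH\lesssim1$.
\end{lemma}

\begin{proof}
Let $\Phi=I-(I-\Psi)^{2q}=Bg(B^TB)B^T$ and $F=\Phi T_0$. Let $K=I-\Phi^2\succ0$ and $N=K+FF^T$. Then $N=I+BEB^T$, so $\norm{N-I}\le1/4$. Put $Z=BW=N^{-1}F$ and
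\[
G_0=I-F^TN^{-1}F=(I+F^TK^{-1}F)^{-1}.
\]
The matrix under the square root in \eqref{eq:V} is $I-Z^T(N-I)Z=G_0+Z^TZ$. Also $ZG_0^{-1}=K^{-1}F$, so $ZG_0^{-1}Z^T=K^{-1}-N^{-1}$. By the Woodbury identity,
\[
I-QQ^T=(I+ZG_0^{-1}Z^T)^{-1}=(K^{-1}+I-N^{-1})^{-1}.
\]
Since $I-N^{-1}\succeq-I/2\succeq-K^{-1}/2$, this lies between $0$ and $2K\preceq4(I-\Psi)^{2q}$. The other claims follow from $\norm{\cN h(\Psi)}\le2q\norm{\cN(I-\Psi)}=O(q)$.
\end{proof}

The next lemma says that the top eigenvectors of $H$ solve our problem after one multiplication by $A$. It tolerates error $\gamma$ in $H$ and error $\sqrt\gamma$ in the vectors. Let $\Ph,\Pm,\Pl$ be the spectral projectors of $A$ for the intervals $(3,\infty)$, $[1/4,3]$ and $[0,1/4)$.

\begin{lemma}[Lifting]\label{lem:lift}
Let $H'$ be symmetric with $\norm{H'-H}=O(\gamma)$, and let $Y$ be an orthonormal basis of a top-$k$ eigenspace of $H'$. Let $\Omega\in\R^{n\times k}$ satisfy $\norm{(I-\Pl)(\Omega-QY)}\lesssim\sqrt\gamma$. Then the projector $P$ onto the span of $A\Omega$ satisfies
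\[
\norm{(I-P)A}_F^2-\opt\lesssim\epsilon\cdot\opt+\norm{A\Pl(\Omega-QY)}_F^2.
\]
\end{lemma}

\begin{proof}
Stack $Q$ on $(I-Q^TQ)^{1/2}$ to get an isometry $\bar Q$, and let $\bar P=\bar Q\bar Q^T$. Pad $A$, $\cH$ and $\Omega$ with zeros, so that the new coordinates belong to $\Pl$. Put $\cA=\bar QH'\bar Q^T$. It is within $O(\gamma)$ of $\bar P\cH\bar P$.

\step{Step 1: Block structure.} We show that $\cA=\cA_0+E$, where
\begin{equation}\label{eq:E}
\norm E\lesssim\sqrt\gamma,\qquad\norm{\Pm E\Pm}\lesssim\gamma,
\end{equation}
and $\cA_0$ is block diagonal for the three projectors. Its high block is $\succeq3I$, its middle block is that of $A$, and its low block is $\preceq I/4$.

Write $h(x)=(1-x)(1+\dots+x^{2q-1})$. Lemma~\ref{lem:C}(a) then gives $\norm{\cN(h(\Psi)-h(\Psi_A))}\lesssim\sqrt\gamma$. Hence $\norm{\cH-f(A)}\lesssim\sqrt\gamma$, where
\[
f(\lambda)=u^2\lambda+6(1-u),\qquad u=h\big(\lambda^2/(\lambda^2+1)\big).
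\]
For $\lambda>3$ we have $f(\lambda)\ge3+3(1-u)^2$. For $\lambda\le3$, the difference $f(\lambda)-\lambda$ is negligible. Next,
\[
\norm{\Psi^q\Pm}\lesssim\sqrt\gamma,\qquad\norm{(I-\Psi)^q(I-\Pl)}\lesssim\sqrt\gamma,
\]
because both are negligible with $\Psi_A$ in place of $\Psi$. By Lemma~\ref{lem:Q}, the second bound gives $\norm{(I-\bar P)(I-\Pl)}\lesssim\sqrt\gamma$. So the first part of \eqref{eq:E} holds with $\cA_0=f(A)\Ph+A\Pm+\Pl\bar PA\Pl\bar P\Pl$.

For the second part, write $h(\Psi)\Pm=\Pm-F$. Then $\norm{\cN F}\lesssim\sqrt\gamma$ and $\norm{\Pm F}=\norm{\Psi^q\Pm}^2\lesssim\gamma$. Expanding gives $\norm{\Pm(\cH-A)\Pm}\lesssim\gamma$. Similarly write $\bar P\Pm=\Pm-F'$, where $\norm{\Pm F'}=\norm{F'}^2\lesssim\gamma$. Expanding again, and using $\norm{\Pm(\cH-A)}\lesssim\sqrt\gamma$, proves \eqref{eq:E}.

\step{Step 2: The top eigenspace of $\cA$.} Let $t=\lambda_{k+1}$ and $t'=\lambda_{k+1}(\cA)$. By \eqref{eq:E}, $\pm E\preceq\tO(\gamma)\Pm+(I-\Pm)/8$. Monotonicity of eigenvalues gives $|t-t'|\lesssim\gamma$. In particular $t'>0$, so $Z=\bar QY$ spans a top-$k$ eigenspace of $\cA$. Let $P_Z=ZZ^T$. The Davis--Kahan theorem \cite[Theorem VII.3.1]{Bha97} gives
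\begin{equation}\label{eq:DK}
\norm{\Ph(I-P_Z)}+\norm{\Pl P_Z}\lesssim\sqrt\gamma,\qquad\text{and so}\qquad\norm{(I-\Pm)P_Z\Pm}\lesssim\sqrt\gamma.
\end{equation}

Split $\Pm=P_++P_-$, where $P_+$ corresponds to the eigenvalues of index at most $k$. Let $N=|A-tI|\Pm$. By \eqref{eq:E} and \eqref{eq:DK},
\[
0\preceq P_-(\cA-t'I)P_ZP_-=-NP_-P_ZP_-+\tO(\gamma),
\]
with the error measured in norm. Testing against an eigenvector shows that every real eigenvalue of $NP_-P_ZP_-$ is at most $\tO(\gamma)$. Its largest eigenvalue is $\norm{N^{1/2}P_-P_Z}^2$. The same argument applied to $(\cA-t'I)(I-P_Z)\preceq0$ bounds $\norm{N^{1/2}P_+(I-P_Z)}^2$. Together,
\begin{equation}\label{eq:graded}
\norm{N^{1/2}(P_Z-P_+)}\lesssim\sqrt\gamma.
\end{equation}

\step{Step 3: An approximation in the span of $A\Omega$.} Let $\Omega_1=(I-\Pl)\Omega$, so that $\norm{\Omega_1-Z}\lesssim\sqrt\gamma$. Let $P'$ project onto the intersection of the span of $\Omega_1$ with the range of $\Pm$. The orthogonal complement of this intersection within the span is the projection of the range of $\Ph$ onto the span. By \eqref{eq:DK}, it is the range of $\Ph+K$ for some $K=(\Pm-P')K\Ph$ with $\norm K\lesssim\sqrt\gamma$. Hence $\rank P'=\rank P_+$ and $\norm{P_Z-P'-\Ph}\lesssim\sqrt\gamma$. So \eqref{eq:graded} also holds with $P'$ in place of $P_Z$.

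Put $X=\Omega_1^+(\Ph+K+P')$, which has norm at most $2$. Comparing blocks,
\[
\norm{A-A\Omega X}_F^2=\opt+\tr\big(A^2(P_+-P')\big)+\norm{AK}_F^2+\norm{A\Pl\Omega X}_F^2.
\]
Let $k_0=\min\{k,\rank P_-\}\le\min\{k,16\,\opt\}$. Then $\rank(P_+-P')\le2k_0$ and $\rank K\le k_0$. Since $P_+$ and $P'$ have equal rank,
\[
\tr\big(A^2(P_+-P')\big)=\tr\big(|A^2-t^2I|(P_+-P')^2\big)\le5\norm{N^{1/2}(P_+-P')}_F^2\lesssim\gamma k_0.
\]
Also $\norm{AK}_F^2\le9\norm K_F^2\lesssim\gamma k_0$. Finally, \eqref{eq:DK} gives $\norm{A\Pl QY}_F^2=\norm{A\Pl Z}_F^2\lesssim\gamma\min\{k,\opt\}$. The lemma follows from \eqref{eq:gamma}.
\end{proof}

\section{Solving the Compressed Problem}\label{sec:solve}

\subsection{Removing the Bias of a Sketch}

We need the following form of jackknife extrapolation, in which the weights stay bounded as the order grows.

\begin{lemma}[Extrapolation]\label{lem:jack}
For every integer $\ell\ge1$ there is a random pair $(s,\xi)$, with $s\le16\ell^4$ a positive integer and $|\xi|\le2$, whose law is computable in $\poly(\ell)$ time and which has the following property.

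Let $\Pi_1,\Pi_2,\dots$ be i.i.d.\ matrices, independent of $(s,\xi)$, with mean $I$ and $\norm{\Pi_j-I}\le b$, where $b\ge1$. Let $\bar\Pi_s$ be the average of the first $s$. Let $\norm M\le1$, and let $F$ be a matrix-valued function that is holomorphic and of norm at most $K$ on the complex set
\[
\{I+\Delta:\ \norm{M^T\Delta M}\le1/2,\ \norm\Delta\le2b\}.
\]
If $\mathcal G$ is an event of probability $1-\delta$ on which $\norm{M^T(\bar\Pi_s-I)M}\le1/4$, then
\[
\big\|\E[\xi F(\bar\Pi_s)1_{\mathcal G}]-F(I)\big\|\le2K\big(2^{-\ell}+\delta(2b)^{\ell+1}\big).
\]
\end{lemma}

\begin{proof}
Let $s_0=4\ell^2$. Every point of $[0,1/s_0]$ is within $1/s_0^2$ of the grid $\{1/s:s_0\le s\le s_0^2\}$. For a polynomial $\phi$ of degree at most $\ell$, the Markov brothers' inequality gives $\max|\phi'|\le2\ell^2s_0\max|\phi|$ on this interval. So $\max|\phi|$ is at most twice its maximum on the grid. By linear programming duality there are weights $a_s$ with $\norm a_1\le2$ and $\sum_sa_s\phi(1/s)=\phi(0)$ for all such $\phi$. Choose $s$ with probability $|a_s|/\norm a_1$, and set $\xi=\operatorname{sign}(a_s)\norm a_1$.

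Expand $F(I+\Delta)=\sum_jF_j(\Delta)$ into homogeneous polynomials, and take $\Delta=\bar\Pi_s-I$. Cauchy's estimate gives $\norm{F_j(\Delta)}\le K2^{-j}$ on $\mathcal G$, and $\norm{F_j(\Delta)}\le K(2b)^j$ always. So replacing $F1_{\mathcal G}$ by $\sum_{j\le\ell}F_j$ costs at most the stated error.

Now fix $s$ and $j\ge1$, and expand $F_j(\Delta)$ multilinearly in the matrices $\Pi_i-I$. A term has mean zero if some index occurs in it only once. Grouping the other terms by their pattern of equal indices shows that $\E F_j(\Delta)$ is a polynomial in $1/s$ of degree at most $j$, with no constant term. For $j\le\ell$ the weights cancel it.
\end{proof}

\subsection{Estimating the Compressed Matrix}

\begin{lemma}[A Hierarchy of Estimates]\label{lem:estimate}
Let $\gamma\le y\le1$. In $\tO(nr+y^{-2}m^2k^{\omega-2})$ time, reading $\tO(nr)$ entries, we can construct implicit matrices $H_y=H_y^T$ and $U_y$ such that w.h.p.
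\[
\norm{H_y-H}\le y,\qquad\norm{CU_y-Q}\le y.
\]
Each can be applied to $k$ vectors in $\tO(y^{-2}m^2k^{\omega-2})$ time.
\end{lemma}

\begin{proof}
A \emph{draw} consists of two independent pairs $(s,\xi_1)$ and $(s',\xi_2)$ from Lemma~\ref{lem:jack}, together with independent column sketches $S_j$ and row sketches $T_j$ at level $y$. Set
\[
\xi=\xi_1\xi_2,\qquad S=s^{-1/2}[S_1,\dots,S_s],\qquad T=s'^{-1/2}[T_1,\dots,T_{s'}],\qquad\Pi=SS^T,\qquad\Pi'=TT^T.
\]
We repeat the construction of Section~\ref{sec:compress} with $CS$ in place of $C$ and with inner products taken through $\Pi'$:
\begin{gather*}
\hat C=T^TCS,\qquad J=(\hat C^T\hat C+I)^{-1},\qquad\hat B=CSJ^{1/2},\qquad\hat\Sigma=\hat B^T\Pi'\hat B=I-J,\\
\hat V=V(\hat\Sigma,\hat B^TT_0),\qquad\hat Q=\hat B\hat V,\qquad\hat L=\Pi'\hat B\,h(\hat\Sigma)\hat V,\qquad\hat G=\hat V^T\hat\Sigma^{2q+1}\hat V.
\end{gather*}
Here $V$ is computed with truncated series. Also write $\Gamma=C\Pi C^T$ and $B_S=CS(S^TC^TCS+I)^{-1/2}$.

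\step{Good draws.} Let $\Psi'=\Psi_1([A,CS])$. Use $w_i$ in \eqref{eq:var}. For every $S$, Lemma~\ref{lem:C} gives $\Psi_1(CS)_{ii}\lesssim\Psi_{ii}$, and
\[
\Psi'_{ii}\le\norm{\Psi e_i}^2+\norm{Aw_i}^2+\norm{S^TC^Tw_i}^2\lesssim Dp_i,\qquad\tr\Psi'\le\tr\Psi_A+\tr\Psi_1(CS)\lesssim m.
\]
Call a draw \emph{good} if every $S_j$ is a $1/4$-sketch for $B^\sharp$, and $T_0$ and every $T_j$ are $\eta$-sketches for $\Psi'^{1/2}$. By \eqref{eq:row}, we can make the probability of a bad draw any $\delta=\exp(-\polylog n)$. By Markov's inequality, this remains true after conditioning on a typical $T_0$. W.h.p.\ all our draws are good, and for the analysis we set $\hat Q,\hat L,\hat G$ to zero on a bad draw.

\step{Norm bounds.} On a good draw $I+\Gamma\asymp\cN^2$ and $\hat B\hat B^T\preceq2B_SB_S^T\preceq2\Psi'$. So $\sigma_{k+1}(\hat C)=O(1)$, the pair $(\hat\Sigma,\hat B^TT_0)$ is admissible, and $\norm{\hat Q},\norm{\hat G}\lesssim1$.

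Write $A=CSY+R$, where $R=(I+\Gamma)^{-1}A$ and $Y=S^TC^TR$ both have norm $O(1)$. The sketching property of $T$ gives
\[
\norm{T^T[A,CS]x}^2\le2\norm{[A,CS]x}^2+\norm x^2\quad\text{for all }x.
\]
Since $R=A-CSY$, this shows $\norm{T^TR}=O(1)$. Therefore
\begin{equation}\label{eq:cancel}
\norm{A\Pi'CSJ}\le\norm{Y^T\hat C^T\hat CJ}+\norm{R^TT\hat CJ}=O(1).
\end{equation}
This is where the large eigenvalues of $A$ cancel. Since $h(\hat\Sigma)$ has the factor $J$, the matrix $\hat L$ is $\Pi'CSJ=T\hat CJ$ times a matrix of norm $\tO(1)$. Hence
\begin{equation}\label{eq:L}
\norm{A\hat L}\lesssim1,\qquad\hat L\hat L^T\preceq\tO(1)\,TT^T,\qquad\norm{\E\hat L\hat L^T}\lesssim1.
\end{equation}

\step{Bias.} Let $\hat\Psi=\hat B\hat B^T$ and $\Delta=\Pi'-I$. Direct calculation gives
\[
\hat\Psi=B_S(I+B_S^T\Delta B_S)^{-1}B_S^T,\qquad I-\Pi'\hat\Psi=(I+\Gamma)^{-1}(I-\Delta\hat\Psi).
\]
The matrices $\hat Q$ and $\hat G$ are noncommutative polynomials in $\hat\Psi,\Pi',T_0,T_0^T$, and $\hat L$ is $I-\Pi'\hat\Psi$ times such a polynomial. These polynomials have degree $\polylog n$, and their coefficients have absolute sum $\exp(\polylog n)$.

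We apply Lemma~\ref{lem:jack} twice to $(\hat Q,\cN\hat L,\hat G)$. First fix a good $S$ and vary $\Pi'$, with $M=B_S$. The two identities and $\norm{\cN(I+\Gamma)^{-1}}=O(1)$ show that the hypothesis holds with $K=\exp(\polylog n)$. Next put $\Pi'=I$ and vary $\Pi$, with $M=B^\sharp$. Now $\hat\Psi=I-(I+\Gamma)^{-1}$, and the hypothesis holds because
\[
I+\Gamma=(I+CC^T)^{1/2}\big(I+B^{\sharp T}(\Pi-I)B^\sharp\big)(I+CC^T)^{1/2}.
\]
In both cases $b=n^{O(1)}$. Choose $\ell=\polylog n$, then $\delta$, then the logarithmic factors in the sketch sizes. The means of $\xi\hat Q$, $\xi\cN\hat L$ and $\xi\hat G$ are then negligibly far from $Q$, $\cN L$ and $G$.

\step{Averaging.} Take two independent draws, marking the second by a subscript $\circ$, and let
\[
\hat H=\xi\xi_\circ\sym(\hat L^TA\hat L_\circ)+6\xi\hat G.
\]
Its mean is negligibly far from $H$. By \eqref{eq:L} and independence, $\norm{\E\hat H^2}\lesssim1$.

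We also need $\norm{\hat H}\lesssim1/y$ w.h.p. First, $\norm{\hat L^TA_{\ge1}\hat L_\circ}\le\norm{A\hat L}\norm{A\hat L_\circ}\lesssim1$. By \eqref{eq:L} it remains to bound $\norm{T^TM}$ for $M=A_{<1}T_\circ$. Since $A_{<1}^2\preceq2\Psi'$, \eqref{eq:row} gives $\norm M\lesssim1$ and $\norm M_F^2\lesssim m$. By \eqref{eq:root}, $(A_{<1})_{ii}\lesssim\sqrt{nr}\,p_i$. So by Chernoff, each sample $S_p$ from $p$ inside $T_\circ$ has $\norm{A_{<1}^{1/2}S_p}^2\lesssim1/y$. With (F3) this gives
\[
\norm{M_{i*}}^2\lesssim(A_{<1})_{ii}/y\lesssim\sqrt{nr}\,p_i/y.
\]
Applying \eqref{eq:row} to $yM$, rescaled by a logarithmic factor, yields $\norm{T^TM}\lesssim1/y$.

Let $H_y$ be the average of $\tO(y^{-2})$ independent copies of $\hat H$, and let $CU_y$ be the average of as many copies of $\xi\hat Q$. Bernstein's inequality gives both error bounds.

\step{Cost.} For each copy we form $\hat C$, $\hat C_0=T_0^TCS$ and $T^TAT_\circ$. Each is obtained by applying Hadamard transforms to submatrices of $C$ or $A$ with $\tO(y^2nr)$ entries. The total is $\tO(nr)$.

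All dimensions are now $\tO(m)$. Square roots of $J$ are never needed. Indeed, $J^{1/2}\hat V$ is obtained from \eqref{eq:V} by substituting $J\hat C^T\hat C$ for $\Sigma$, $J\hat C_0^T$ for $X$, and $\hat C_0$ for $X^T$. So applying a copy to $k$ vectors takes $\tO(1)$ products with the small matrices and with $J$.

For $J$ we substitute $\tilde J$ from Lemma~\ref{lem:ridge}, so each product costs $\tO(m^2k^{\omega-2})$. This changes $\hat\Psi$ by $CSJ\mathcal EJS^TC^T$, where $\norm{CSJ}\le2$. By \eqref{eq:cancel}, it changes $\cN(I-\Pi'\hat\Psi)$ by at most $n^{O(1)}\norm{\mathcal E}$. For small enough $\norm{\mathcal E}=\exp(-\polylog n)$, the effect on our polynomials is negligible.
\end{proof}

\subsection{Finding the Top Eigenvectors}

\begin{lemma}[Multilevel Eigensolver]\label{lem:eig}
Given the matrices $H_y$ for $y=\gamma,2\gamma,4\gamma,\dots\le1$, in $\tO(r^2k^{\omega-2})$ time we can compute, up to negligible error, an orthonormal basis $Y$ of a top-$k$ eigenspace of some symmetric $H'$ with $\norm{H'-H}=O(\gamma)$.
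\end{lemma}

\begin{proof}
For $y>1$ let $H_y$ be the coarsest available estimate. Let $\mathcal T=\tO(r^2k^{\omega-2})$ be the cost of applying $H_\gamma$ to $k$ vectors.

\step{Shifted solves.} Let $t$ be real and $y\in\{8\gamma,16\gamma,\dots\}$. Put $y_j=32^jy$ and $\delta=1/256$, and define
\[
M_0=H_\gamma-(t+\mathrm iy)I,\qquad M_j=H_{y_{j-1}/8}-(t+\mathrm iy_j)I\quad(j\ge1).
\]
Then $\norm{M_j^{-1}}\le1/y_j$ and $\norm{M_{j+1}-M_j}\le y_{j+1}-\frac34y_j=(1-6\delta)y_{j+1}$.

We construct $J_j$ with $\norm{I-J_jM_j}\le\delta$ by downward induction. Once $y_j\ge256(\norm H+1)$, we may take $J_j=-(t+\mathrm iy_j)^{-1}I$. Given $J_{j+1}$, we have $\norm{J_{j+1}}\le(1+\delta)/y_{j+1}$, and so
\[
\norm{I-J_{j+1}M_j}\le\delta+(1+\delta)(1-6\delta)\le1-1/64.
\]
Hence $J_j=\sum_{l<400}(I-J_{j+1}M_j)^lJ_{j+1}$ works.

The number of calls grows by a factor $400$ per level. From level $1$ on, the cost of a product falls by a factor $32^2$ per level, except in the last $O(\log\log n)$ levels. So $J_0$ costs $\tO(\mathcal T)$. Iterating with $J_0$ applies $M_0^{-1}$ with error $\exp(-\polylog n)$ in $\tO(\mathcal T)$ time.

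\step{A rational filter.} We use a dyadic product in the style of Newman \cite{New64}. For $w\in\{8\gamma,16\gamma,\dots\}$ let
\[
\phi(x)=\prod_{y}\frac{(x+y)^2+y^2}{(x-y)^2+y^2},
\]
where $y=w,2w,4w,\dots$ runs until it exceeds $\norm{H_\gamma-tI}$. The factor indexed by $y$ is at least $1$ for $x\ge0$ and at least $5$ on $[y,2y]$. Its logarithm is odd and $(2/y)$-Lipschitz. So on the spectrum of $H_\gamma-tI$,
\[
\phi\ge5\text{ for }x\ge w,\qquad\phi\le1/5\text{ for }x\le-w,\qquad|\ln\phi|\le1/2\text{ for }|x|\le w/8.
\]
Each factor costs one shifted solve, since $((x-y)^2+y^2)^{-1}=y^{-1}\operatorname{Im}(x-y-\mathrm iy)^{-1}$.

Let $Y$ be an orthonormal basis for $\phi(H_\gamma-tI)^sX$, where $X$ is Gaussian with $k$ columns and $s=O(\log n)$. The filter and its inverse have norm $\exp(\polylog n)$, so the errors of the solves are negligible. Let $\mu_1\ge\mu_2\ge\cdots$ be the eigenvalues of $H_\gamma$. In its eigenbasis, split $X$ into its first $k$ rows $X_1$ and the rest $X_2$. Then $Y$ spans the columns of $\binom IF$, where
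\[
F_{ji}=\big(\phi(\mu_j-t)/\phi(\mu_i-t)\big)^s(X_2X_1^{-1})_{ji}\qquad(i\le k<j),
\]
and w.h.p.\ $\norm{X_2X_1^{-1}}\le n^{O(1)}$.

\step{The threshold.} First take $w=8\gamma$ and test whether $Y^TH_\gamma Y\succeq(t-2w)I$. If $t\le\mu_k$, the rows of $F$ with $\mu_j\le t-w$ are negligible, so the test passes. If $t>\mu_k+2w$, it fails by the min-max principle. Binary search therefore finds $t$ with $|t-\mu_k|\le32\gamma$.

Now run the filter with this $t$ and $w=256\gamma$. Every $F_{ji}$ with $\mu_i\ge t+w$ or $\mu_j\le t-w$ is negligible. Setting these entries to zero gives a subspace that contains all eigenvectors with eigenvalue at least $t+w$, and is orthogonal to all those with eigenvalue at most $t-w$. It is a top-$k$ eigenspace of the matrix $H'$ obtained from $H_\gamma$ by moving every eigenvalue in $(t-w,t+w)$ to $t$.
\end{proof}

\section{Full Low-Rank Approximation Algorithm}\label{sec:full}

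\paragraph{Algorithm 1: PSD Low-Rank Approximation}
\begin{enumerate}
\item Run Lemma~\ref{lem:root}. If $\hat\lambda=0$, return the exact factorization of $A$. Otherwise set up the sampler of Lemma~\ref{lem:sampler}.
\item Run Lemma~\ref{lem:scale}. If it returns a subspace, go to Step 6. Otherwise rescale by $\theta$.
\item Compute $C$ and $p$ by Lemma~\ref{lem:C}, draw $T_0$, and construct the matrices $H_y$ and $U_\gamma$ by Lemma~\ref{lem:estimate}.
\item Compute $Y$ by Lemma~\ref{lem:eig}, and then $U_\gamma Y$. Let $\tilde Z=C(U_\gamma Y)$, kept as a product.
\item Compute overestimates $v_i=\Theta(\norm{\tilde Z_{i*}}^2)$ by (F4). Draw $S$ by Lemma~\ref{lem:sampler} with this $v$, and compute $S^T\tilde Z$. The subspace is the span of $(AS)(S^T\tilde Z)$.
\item Apply Lemma~\ref{lem:fit} to the subspace and return the result.
\end{enumerate}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
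We show that the error is at most $(1+\tO(\epsilon))\opt$. Dividing $\epsilon$ at the outset by a power of $\log(n/\epsilon)$ then gives \eqref{eq:goal}, and also ensures $\epsilon\le\gamma_0/2$.

Let $P$ project onto the subspace that enters Step 6, and let $e=\norm{(I-P)A}_F^2-\opt$. We claim that $e\lesssim\epsilon\cdot\opt$. If the subspace comes from Step 2, this is Lemma~\ref{lem:scale}. Otherwise we use Lemma~\ref{lem:lift} with $\Omega=SS^T\tilde Z$. Write
\[
\Omega-QY=E_1+E_2,\qquad E_1=(SS^T-I)\tilde Z,\qquad E_2=\tilde Z-QY.
\]
By Lemma~\ref{lem:estimate}, $\norm{E_2}=O(\gamma)$. So $\norm{A\Pl E_2}_F^2=O(\gamma\min\{k,\opt\})=O(\epsilon\cdot\opt)$.

Lemma~\ref{lem:sampler} with $M=[\Psi_\rho(A)^{1/2},\tilde Z]/3$ and $\beta=1$ gives $\norm{\Psi_\rho(A)^{1/2}E_1}\le\sqrt\epsilon$. Since $A=(A^2+\rho^2I)^{1/2}\Psi_\rho(A)^{1/2}$ and $E_1$ has $k$ columns,
\[
\norm{(I-\Pl)E_1}^2\le(1+16\rho^2)\epsilon\le16\gamma,\qquad\norm{A\Pl E_1}_F^2\le\epsilon(\opt+k\rho^2)=O(\epsilon\cdot\opt).
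\]
Lemma~\ref{lem:lift} now proves the claim.

Next we pass from $PA$ to $PAP$. Let $t=\lambda_{k+1}$, and let subscripts $\pm$ denote positive and negative parts. Since $\rank P\le k$,
\[
e\ge\tr\big((A^2-t^2I)_+(I-P)\big)+\tr\big((A^2-t^2I)_-P\big).
\]
We have $(I-P)AP=(I-P)(A-tI)P$, and $(\lambda-t)^2\le|\lambda^2-t^2|$ for $\lambda\ge0$. Therefore
\[
\norm{(I-P)AP}_F\le\norm{(I-P)(A-tI)_+}_F+\norm{(A-tI)_-P}_F\le\sqrt{2e}.
\]
It follows that $\norm{A-PAP}_F^2\le\opt+3e$. Lemma~\ref{lem:fit} gives the error bound, with output of the required form.

Every step reads $\tO(nr)$ entries and takes $\tO(nr+r^2k^{\omega-2})$ time. In Step 5, the row norms need $O(\log n)$ products of $C$ with a vector, and $S^T\tilde Z$ is a product of an $\tO(r)\times\tO(r)$ matrix with $k$ vectors. If $A$ was padded to dimension $r$, then $nr=r^2\le k^\omega/\epsilon^2$, and the original matrix has only $\tO(nk/\epsilon)$ entries. The total failure probability is at most $1/50$.
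\end{proof}

\section{The Additive Term}\label{sec:additive}

\subsection{Removing It for Polynomially Bounded Rank}

Coppersmith \cite{Cop82} showed that for an absolute constant $\alpha\in(0,1)$, an $N\times N$ matrix can be multiplied by $N^\alpha$ vectors in $\tO(N^2)$ operations. This helps only when our sketches are much larger than $k$. When they are not, we use a different estimator with larger blocks.

\begin{proof}[Proof of Theorem~\ref{thm:range}]
If $n\ge rk$, then Theorem~\ref{thm:main} suffices. So assume $r\le n\le rk$, which makes $k$ an arbitrarily small power of $r$ once $c$ is small.

The term $r^2k^{\omega-2}$ has two sources. One is products of $\tO(r)\times\tO(r)$ matrices with $\tO(k)$ vectors, which now cost $\tO(r^2)$. The other is the $\tO(\gamma^{-2})$ products of $\tO(m)\times\tO(m)$ matrices with $k$ vectors in Section~\ref{sec:solve}. If $m\ge k^{1/\alpha}$, these also cost $\tO(r^2)$ in total, and we are done.

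Suppose then that $m<k^{1/\alpha}$. Set $b=\lceil\tilde m^{2/\alpha}\rceil$ and $k'=b^3$, and take $c$ so small that $k'\le r^{\alpha/10}$. We can multiply $C$ and $C^T$ by $O(\tilde m)$ vectors in $\tO(nr)$ time. So Lemma~\ref{lem:ridge}, applied to $I-\Psi=(CC^T+I)^{-1}$, gives $Q$, $G$ and $L$ explicitly. The errors in $Q$, $G$ and $\cN L$ are negligible. It suffices to estimate $L^TAL$ within $O(\gamma)$. We can then diagonalize the resulting $H'$, set $\tilde Z=QY$, and continue with Step 5.

Apply Theorem~\ref{thm:main} with rank $k'$ and accuracy $1/k'$ to get $\tilde A$. For any $\tilde A$ of rank at most $k'$, the excess squared spectral error is at most the excess squared Frobenius error \cite[Theorem 3.4]{Gu15}. Hence $\norm{A-\tilde A}^2=O(m/k')$. Let $P_L$ project onto the span of $L$, and put
\[
A'=\tilde A-(I-P_L)(\tilde A-\tilde A_k)(I-P_L),\qquad R=A-A'.
\]
Then $A'$ has rank $O(\tilde m)$, $\norm R=O(1)$ and $\norm R_F^2=O(m)$. Also $RL=(A-\tilde A)L$, so $\norm{RL}_F^2\lesssim m^2/k'\le1/b^2$. We compute $L^TA'L$ exactly.

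The rows of $R$ satisfy
\[
\norm{R_{i*}}\le O(\norm{\Psi e_i})+\norm{Aw_i}+\norm{A'w_i}.
\]
The last term is a row norm of $(I-\Psi)A'$, which we can compute. Its squares sum to at most $2\norm R_F^2+2\sum_i\norm{Aw_i}^2\lesssim D$. So by Lemma~\ref{lem:C}(b) we obtain a distribution $\pi\ge p/3$ with $\norm{R_{i*}}^2\lesssim D\pi_i$ and $\norm{L_{i*}}^2\lesssim m\pi_i$.

Let $S,S'$ be independent samples from $\pi$ of size $b$, and let $K=L^TSS^TRS'S'^TL$. This is an unbiased estimate of $L^TRL$, and it takes $\tO(b^2)$ time to compute. For PSD $M$ we have $\E[SS^TMSS^T]\preceq M+\diag(M_{ii}/(b\pi_i))$. Applying this to $S'$ and then to $S$ gives
\[
\norm{\E KK^T}\lesssim\norm{RL}_F^2+mD/b^2\lesssim mD/b^2,
\]
and by symmetry the same bound holds for $\E K^TK$. Further, $\norm K\lesssim m\max_{ij}|R_{ij}|/\sqrt{\pi_i\pi_j}\lesssim m\sqrt{Dn}$. By Bernstein, the average of $\tO(nr/b^2)$ copies of $K$ has error at most
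\[
\sqrt{\frac{mD}{nr}}+\frac{b^2m\sqrt{Dn}}{nr}=\gamma\Big(\frac rn\Big)^{1/4}+\gamma\,b^2\sqrt{\frac Dn}\le2\gamma.
\]
The last step uses $D=m\sqrt{n/r}\le m\sqrt k$. The total time is $\tO(nr)$.
\end{proof}

\subsection{A Barrier for Large Rank}

For large $k$, some additive term is to be expected. Solving a dense positive definite $k\times k$ linear system is not known to be possible in $k^{\omega-\Omega(1)}$ time.

\begin{claim}
Suppose that for some fixed $\epsilon$ and some $a\ge2$, the output of Theorem~\ref{thm:main} can be computed in $\tO(nk+k^a)$ time. Then any positive definite $k\times k$ linear system can be solved in $\tO(k^a)$ time, with probability $9/10$.
\end{claim}

\begin{proof}
Given a positive definite $K$, let $A=K\oplus0$ with $n=2k$. Then $\opt=0$, so $CUU^TC^T=A$. Write $C=AS$, and let $W$ be the first $k$ rows of $SU$. Then $KWW^TK=K$, so $K^{-1}=WW^T$. This can be applied to a vector in $O(k^2)$ time.
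\end{proof}

\appendix
\section{Additional Proofs}\label{app}

\begin{proof}[Proof of Lemma~\ref{lem:root}]
Let $x_i$ be the columns of $A^{1/2}$. For a set $\mathcal I$ of indices, let $\Sigma_{\mathcal I}=\sum_{i\in\mathcal I}x_ix_i^T$. Let $k\lambda_{\mathcal I}$ be the sum of all but the top $k$ eigenvalues of $\Sigma_{\mathcal I}$. Write $d_\mu(\Sigma)=\tr\Sigma(\Sigma+\mu I)^+$, so that $d_{\lambda_{\mathcal I}}(\Sigma_{\mathcal I})\le2k$.

We use the following result \cite[Theorems 5 and 6]{CMM17}. Suppose we have overestimates of the scores $x_i^T(\Sigma_{\mathcal I}+\lambda_{\mathcal I}I)^+x_i$ with sum $\tO(k)$. Draw a sample $S$ of size $\tO(k)$ proportional to them. Let $\hat\Sigma=A^{1/2}SS^TA^{1/2}$, and let $k\hat\lambda$ be the sum of all but the top $k$ eigenvalues of $S^TAS$. Then w.h.p.\ $\hat\lambda=\Theta(\lambda_{\mathcal I})$ and $\hat\Sigma+\hat\lambda I\asymp\Sigma_{\mathcal I}+\lambda_{\mathcal I}I$.

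It suffices to compute such overestimates for $\mathcal I=[n]$. Normalizing them and averaging with the uniform distribution gives $p^0$. Then \eqref{eq:root} follows from $x/(x+\mu)\le(1+\bar\lambda/\mu)\,x/(x+\bar\lambda)$.

If $|\mathcal I|=\tO(k)$, use the overestimate $1$. Otherwise, as in \cite{MM17}, let $\mathcal J$ keep each index of $\mathcal I$ with probability $1/2$, and recursively obtain $S,\hat\Sigma,\hat\lambda$ for $\mathcal J$. Suppose first that $\hat\lambda>0$. Define
\[
G_{ij}=x_i^T(\hat\Sigma+\hat\lambda I)^{-1}x_j=\hat\lambda^{-1}\big(A-AS(S^TAS+\hat\lambda I)^{-1}S^TA\big)_{ij},\qquad i,j\in\mathcal I.
\]
Since $\mathcal J\subseteq\mathcal I$, the entry $G_{ii}$ overestimates the score of $i$ up to a constant. Computing every $G_{ii}$ is too slow, and we will use row norms of random diagonal blocks instead.

\step{Structure of $G$.} We claim that w.h.p., after deleting $\tO(k)$ exceptional indices, the remaining principal submatrix $G'$ has $\norm{G'}=O(1)$ and $\tr G'\lesssim k$.

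Let $a$ be a large constant, and choose $\mu>0$ with $d_\mu(\Sigma_{\mathcal I})=ak\log n$. By a Chernoff bound,
\[
d_\mu(\Sigma_{\mathcal J})\ge\sum_{i\in\mathcal J}x_i^T(\Sigma_{\mathcal I}+\mu I)^{-1}x_i>2k,
\]
so $\mu\le\lambda_{\mathcal J}$. If $\rank\Sigma_{\mathcal I}\le ak\log n$, no such $\mu$ exists. We then take $\mu$ below every positive value that $\lambda_{\mathcal J}$ can take.

We now reweight as in \cite{CLM15}. Let $\Sigma_w=\sum_iw_ix_ix_i^T$ and $\beta=1/(a\log n)$. Minimize $\log\det(\Sigma_w+\mu I)-\beta\sum_i\log w_i$ over $w\in(0,1]^{\mathcal I}$. At a minimizer, $w_ix_i^T(\Sigma_w+\mu I)^{-1}x_i\le\beta$, with equality when $w_i<1$. These numbers sum to at most $ak\log n$. So only $\tO(k)$ indices have $w_i<1$, and these are the exceptional ones. Matrix concentration over $\mathcal J$ gives $\Sigma_w+\mu I\preceq4(\Sigma_{\mathcal J}+\mu I)\preceq O(1)(\hat\Sigma+\hat\lambda I)$, which proves the claim.

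\step{Overestimates.} Assign each index independently to one of $b=\tO(k)+\lceil|\mathcal I|/k\rceil$ groups, where $b$ is at least ten times the number of exceptional indices. Let $u_i$ be the norm of row $i$ in the diagonal block of $G$ for its group. Always $u_i\ge G_{ii}$.

Let $i$ be a non-exceptional index, so that $\norm{G'_{i*}}^2=O(G_{ii})$. With probability at least $4/5$, its group contains no exceptional index and $u_i\le G_{ii}+O(\sqrt{G_{ii}/b})$. Repeat $O(\log n)$ times, keep the smallest value for each $i$, scale by a constant, and cap at $1$. The resulting overestimates sum to
\[
\tO(k)+O\big(\tr G'+\sqrt{|\mathcal I|\tr G'/b}\big)\lesssim k.
\]

By (F4), we only need to multiply each block by $O(\log n)$ vectors. Groups have size $\tO(k)$, so the products with submatrices of $A$ cost $\tO(nk)$ in total. The products with $(S^TAS+\hat\lambda I)^{-1}$ are done together, in $\tO(bk^{\omega-1})=\tO(nk+k^\omega)$ time. The recursion has depth $O(\log n)$.

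\step{The case $\hat\lambda=0$.} Here we use $G_{ij}=x_i^T\hat\Sigma^+x_j=(AS((S^TAS)^+)^2S^TA)_{ij}$, and give the value $1$ to every $x_i$ outside the range of $\hat\Sigma$. These are the indices with a nonzero row in their diagonal block of $A-AS(S^TAS)^+S^TA$, which one Gaussian vector detects. W.h.p.\ this case occurs only when $\rank\Sigma_{\mathcal I}\le ak\log n$, so $\mu$ may be taken arbitrarily small. Then $\Sigma_w+\mu I\preceq4(\Sigma_{\mathcal J}+\mu I)$ forces every non-exceptional $x_i$ into the range of $\hat\Sigma$, and the argument applies on that range.
\end{proof}

\begin{proof}[Proof of Lemma~\ref{lem:fit}]
Let $X$ be the basis from (F4), and let $Z$ be an orthonormal basis of the same span. Draw independent samples $S,S'$ of size $\tO(r)$ by the estimated leverage scores, so that both are $1/2$-sketches for $Z$. Compute
\[
K=(S^TX)^+S^TAS'(X^TS')^+.
\]
Write $PAP=XK^*X^T$ with $K^*\succeq0$, and let $R=A-PAP$. Then
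\[
\norm{X(K-K^*)X^T}_F\le4\norm{Z^TSS^TRS'S'^TZ}_F.
\]
Since $Z^TRZ=0$, the matrix on the right equals $Z^T(SS^T-I)RS'S'^TZ+Z^TR(S'S'^T-I)Z$. For any fixed $F$, a variance calculation gives $\E\norm{Z^T(SS^T-I)F}_F^2\le\epsilon'\norm F_F^2$, where $\epsilon'$ is as small a constant multiple of $\epsilon$ as we wish. By Markov's inequality, $\norm{K-K^*}_F^2=O(\epsilon')\norm R_F^2$.

Let $K_+$ be the PSD matrix nearest to $K$ in Frobenius norm. It is no farther from $K^*$ than $K$ is. With $M=XK_+^{1/2}$, the Pythagorean theorem gives
\[
\norm{A-MM^T}_F^2=\norm R_F^2+\norm{X(K_+-K^*)X^T}_F^2\le(1+\epsilon)\norm R_F^2.
\]
Only the sampled rows of $X$ are formed, which gives the stated time.
\end{proof}

\begin{proof}[Proof of Lemma~\ref{lem:crude}]
Let $\mu^2=\opt/k$. Let $V$ contain the at most $2k$ eigenvectors with eigenvalue at least $\mu$. Let $R=A_{<\mu}$, so that $\norm R_F^2\le2\,\opt$. By \eqref{eq:root}, $\norm{V_{i*}}^2\lesssim\sqrt{nk}\,p^0_i$.

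Let $S_1$ be a sample from $p^0$ of size $\tO(\sqrt{nk})$. Let $T$ be a second such sample, multiplied by an SRHT with $\tO(k)$ columns. Both are $1/2$-sketches for $V$. Form $Y=T^TAS_1$. Draw a sample $S_2$ of $\tO(k)$ of its columns by their leverage scores, mixed with the uniform distribution. Then $X=(YS_2)^+Y$ satisfies $YS_2X=Y$ and $\norm X\le2$. Set $C_0=AS_1S_2$.

The matrices $RS_1$, $T^TRS_1$, $RS_1S_2$ and $T^TRS_1S_2$ each have expected squared Frobenius norm $\norm R_F^2$. By Markov's inequality all four are $O(\opt)$. With $E=R-V(T^TV)^+T^TR$, we have $AS_1=V(T^TV)^+Y+ES_1$. Hence
\[
AS_1-C_0X=ES_1(I-S_2X),\qquad A-AS_1(V^TS_1)^+V^T=R-RS_1(V^TS_1)^+V^T.
\]
Both right sides have squared Frobenius norm $O(\opt)$. So the projector $P$ onto the span of $C_0$ satisfies $\norm{A-PAP}_F^2\le2\norm{(I-P)A}_F^2=O(\opt)$.

Lemma~\ref{lem:fit} with $\epsilon=1$ gives an approximation $X_0KX_0^T$ with error $O(\opt)$, where $X_0$ has singular values in $[1/2,2]$. Replace $K$ by $K_k$. This changes the approximation by at most $4\norm{K-K_k}_F\le16\norm{X_0KX_0^T-A_k}_F=O(\sqrt\opt)$.
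\end{proof}

\begin{proof}[Proof of Lemma~\ref{lem:ridge}]
Apply (F5) to $M^T$ to get $Z$ with $\norm{(I-ZZ^T)M}^2\le\beta-1$, for a constant $\beta$. Let $K=M^TZZ^TM+\beta I$. The Woodbury identity applies $K^{-1}$ within the stated time. The matrix
\[
R=K-J^{-1}=(\beta-1)I-M^T(I-ZZ^T)M
\]
has norm at most $\beta-1$, so $\norm{K^{-1}R}\le1-1/\beta$. Let $\tilde J=\sum_{j<s}(K^{-1}R)^jK^{-1}$, which is symmetric. Using $K^{-1}=J(I-RK^{-1})$, we get
\[
J-\tilde J=(K^{-1}R)^sJ=J\big[(I-RK^{-1})R(K^{-1}R)^{s-1}\big]J.
\]
The bracket has norm at most $\delta$ for $s=O(\log(1/\delta))$.
\end{proof}

\end{document}
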